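\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lin}{{\rm Lin}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\tl}[1]{\widetilde{#1}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{Short proofs of vanishing theorems for local systems
associated to Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the vanishing theorems of Esterov and Takeuchi
for local systems on complete intersections and on complements of
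hypersurfaces in an algebraic torus. They rest on Artin's vanishing
theorem and on two explicit homotopies made of torus translations.
No Morse theory, vanishing cycles, perverse sheaves or toric
resolutions are needed.
\end{abstract}

\section{Introduction}\label{sec:1}

Euler integrals are periods of rank one local systems on complements of
hypersurfaces in a torus, and a basic question about these local
systems is when their cohomology lives in a single degree. The setting
is as follows. Let $0<k<n$ and $d=n-k$. Take non-zero Laurent
polynomials $P_1,\ldots,P_k$ on $T_0=(\CC^*)^d$ and put
$W=T_0\setminus\bigcup_i P_i^{-1}(0)$. A vector
$(c,\tl{c})\in\CC^d\times\CC^k=\CC^n$ determines the local system
\begin{equation}\label{eq:L}
\LL=\CC_W\,P_1(x)^{-\tl{c}_1}\cdots P_k(x)^{-\tl{c}_k}
x_1^{c_1-1}\cdots x_d^{c_d-1}
\end{equation}
on $W$. Using $\mathcal{D}$-modules, Gelfand-Kapranov-Zelevinsky
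\cite{GKZ} obtained the concentration
\begin{equation}\label{eq:conc}
H^j(W;\LL)\simeq 0\qquad (j\neq d)
\end{equation}
for non-degenerate polynomials and nonresonant parameters.
Esterov-Takeuchi \cite{ET} weakened each of these two hypotheses. They
proved \eqref{eq:conc} for weakly non-degenerate polynomials and
nonresonant parameters \cite[Theorems 3.3 and 3.11]{ET}. They also
proved it for all $(c,\tl{c})\notin\ZZ^n$, provided that the polynomials
are strongly non-degenerate and their Newton polytopes have dimension
$d$ \cite[Theorem 5.1]{ET}. We reprove these results in Theorems
\ref{thm:NR} and \ref{thm:NI} respectively. We also reprove the
following one, which gives \cite[Theorem 1.1]{ET} when it is applied to
each member of the chain of complete intersections considered there.

\begin{theorem}\label{thm:main}
Let $Z=\{Q_1=\cdots=Q_k=0\}$ be a non-degenerate complete intersection
in $T=(\CC^*)^n$, and suppose that the Newton polytope $\Delta_i$ of
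each $Q_i$ has dimension $n$. Then every non-trivial rank one local
system $\LL$ on $T$ satisfies
\begin{equation}
H^j(Z;\LL)\simeq 0\qquad (j\neq n-k)
\end{equation}
and
\begin{equation}\label{eq:mv}
\dim H^{n-k}(Z;\LL)=
\sum_{\substack{m_1,\ldots,m_k\geq 1\\ m_1+\cdots+m_k=n}}
\Vol_{\ZZ}(\underbrace{\Delta_1,\ldots,\Delta_1}_{m_1},\ldots,
\underbrace{\Delta_k,\ldots,\Delta_k}_{m_k}).
\end{equation}
Here $\Vol_{\ZZ}$ is the mixed volume, normalized by
$\Vol_{\ZZ}(\Delta,\ldots,\Delta)=n!\,\Vol(\Delta)$.
\end{theorem}

In \cite{ET}, Theorems \ref{thm:main} and \ref{thm:NI} are proved by
adding one equation at a time. At each step one constructs a Morse
function and controls it at infinity on a smooth toric compactification.
For Theorem \ref{thm:NI} one also computes its stratified critical
points by vanishing cycles and distinguishes two cases according to
$\tl{c}$. We instead map the torus by monomials to a product of
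projective spaces, where the equations become linear, and treat all of
them at once. The implicit function theorem provides the local input
and Artin's theorem the global one. The outcome is a Lefschetz theorem
(Theorem \ref{thm:Lef}) which allows polytopes of small dimension. It
therefore applies not only to $Z$ but also to the graph of
$(P_1,\ldots,P_k)$, and both vanishing theorems follow directly.

Let us describe the relation to earlier work. For full-dimensional
polytopes, Lefschetz theorems for $Z\subset T$ go back to
Danilov-Khovanskii \cite{DK} (constant coefficients) and Oka \cite{Oka}
(homotopy groups). The concentration in Theorem \ref{thm:main} can also
be deduced from Oka's theorem. A recent Morse theoretic treatment of the
Betti numbers is given in \cite{Esterov}. These full-dimensional
statements do not apply directly to the graph when $k\geq 2$. The
numerical hypothesis of Theorem \ref{thm:Lef} appears, for $\delta=1$,
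in the connectedness theorems of Debarre
\cite[Th\'eor\`eme 1.4]{Debarre} and Khovanskii \cite{Kh2}. Combining
Artin's theorem with a base change is a standard route to Lefschetz
theorems; see Deligne's theorem for generic hyperplanes in
\cite[Appendix]{Katz}. Viewing non-degeneracy as transversality of the
torus action is in the spirit of Tevelev \cite{Tevelev}. From \cite{ET}
we borrow the passage to the graph in Section \ref{sec:5}, as well as
the plan of Section \ref{sec:3} and its description of nonresonance.
In Section \ref{sec:3} our change is the local step, where one loop
replaces normal slices and Morse theory. No result of \cite{ET} is used.
We do not revisit the statements of \cite{ET} on generic parameters,
which are now known for arbitrary polynomials \cite[Theorem A.1]{AFST}.

\section{Preliminary results}\label{sec:2}

Varieties are complex algebraic and carry the classical topology. We use
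the standard formalism of constructible sheaves, including Verdier
duality, as in \cite{Dimca}.

Let $Q_i=\sum_{a\in A_i}q_{i,a}x^a$ $(1\leq i\leq k)$ be non-zero
Laurent polynomials on $T=(\CC^*)^n$, where $A_i=\supp(Q_i)$. The
Newton polytope $\Delta_i$ is the convex hull of $A_i$. For
$u\in\RR^n$ let $A_i^u$ be the set of points at which
$\langle u,\cdot\rangle$ attains its minimum on $A_i$, and put
$Q_i^u=\sum_{a\in A_i^u}q_{i,a}x^a$.

\begin{definition}\label{def:nd}
A pair $(u,\xi)\in\RR^n\times T$ is called regular if the differentials
$dQ_i^u(\xi)$, taken over those $i$ for which $Q_i^u(\xi)=0$, are
linearly independent.
\begin{enumerate}
\item The variety $\{Q_1=\cdots=Q_k=0\}\subset T$ is a non-degenerate
complete intersection if every pair with
$Q_1^u(\xi)=\cdots=Q_k^u(\xi)=0$ is regular.
\item The tuple $(Q_1,\ldots,Q_k)$ is strongly (resp.\ weakly)
non-degenerate if every pair (resp.\ every pair with $u\neq 0$) is
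regular.
\end{enumerate}
\end{definition}

These are the conditions of \cite[Definitions 2.2, 3.2 and 3.9]{ET},
with faces replaced by the vectors supporting them. We shall quote two
classical theorems. The first is needed only for the formula
\eqref{eq:mv}, as in \cite{ET}.

\begin{theorem}[Bernstein-Khovanskii-Kushnirenko \cite{Kh1}]\label{thm:BKK}
If $Z=\{Q_1=\cdots=Q_k=0\}\subset T$ is a non-degenerate complete
intersection, then $(-1)^{n-k}\chi(Z)$ equals the right-hand side of
\eqref{eq:mv}.
\end{theorem}

\begin{theorem}[Artin; see {\cite[Theorem 3.1.13]{Laz}}]\label{thm:Artin}
Let $\F$ be a constructible sheaf on an affine variety $V$, supported on
a closed subvariety of dimension $r$. Then $H^j(V;\F)\simeq 0$ for
$j>r$.
\end{theorem}

We use Artin's theorem mostly in the following dual form.

\begin{lemma}\label{lem:Artin}
Let $g:M\to V$ be a morphism from a smooth irreducible variety of
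dimension $n$ to an affine variety, whose non-empty fibers have
dimension $n-r$. Then $H^j_c(V;Rg_*\LL)\simeq 0$ for $j<r$ and any local
system $\LL$ on $M$.
\end{lemma}

\begin{proof}
By Verdier duality this space is dual to $H^{2n-j}(V;Rg_!\LL^{\vee})$.
The stalks of the constructible sheaf $R^bg_!\LL^{\vee}$ are the groups
$H^b_c$ of the fibers, so it vanishes for $b>2(n-r)$. It is supported on
$\overline{g(M)}$, which has dimension $r$. By Theorem \ref{thm:Artin},
$H^a(V;R^bg_!\LL^{\vee})$ is therefore zero for $a+b>2n-r$. The Leray
spectral sequence gives the assertion.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $\LL$ be a rank one local system on a manifold $M$ and let
$M'\subset M$ be open. Let $h_s:M'\to M$ $(0\leq s\leq 1)$ be a homotopy
from the inclusion to itself. If the monodromy of $\LL$ along every loop
$s\mapsto h_s(x)$ is one and the same number $\lambda\neq 1$, then the
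restriction $H^j(M;\LL)\to H^j(M';\LL)$ is zero for all $j$. In
particular, for a non-trivial rank one local system $\LL$ on $T$,
\begin{equation}\label{eq:torus}
H^j(T;\LL)\simeq 0\qquad (j\in\ZZ).
\end{equation}
\end{lemma}

\begin{proof}
By homotopy invariance, $h_1^*$ is $h_0^*$ followed by parallel
transport along the homotopy. Thus the restriction map is equal to
$\lambda$ times itself. For \eqref{eq:torus}, take $M'=M=T$ and rotate
a coordinate around which $\LL$ has non-trivial monodromy.
\end{proof}

Now we linearize the equations. Let $\PP_i$ be the projective space with
homogeneous coordinates $y_{i,a}$ $(a\in A_i)$, and put
$\PP=\PP_1\times\cdots\times\PP_k$. The torus acts on $\PP$ by
$x\cdot y=(x^ay_{i,a})$. Consider the equivariant map and the linear
forms
\begin{equation}
\mu:T\longrightarrow\PP,\quad \mu(x)=(x^a)_{i,a},
\qquad\qquad \ell_i(y)=\sum_{a\in A_i}q_{i,a}y_{i,a}.
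\end{equation}
Then $\mu^{-1}(\{\ell_i=0\})=Q_i^{-1}(0)$. Let $X$ be the closure of
$\mu(T)$.

Fix a point $p\in X$. By curve selection, applied to the closure of the
graph of $\mu$ in $(\CC\PP^1)^n\times\PP$, we have
$p=\lim_{t\to 0}\mu(x(t))$ for a meromorphic germ $x(t)$ in $T$. Write
$x_j(t)=\xi_jt^{u_j}+(\text{higher terms})$ with $u\in\ZZ^n$ and
$\xi\in T$. The coordinates of $p$ are then
\begin{equation}\label{eq:p}
p_{i,a}=\xi^a\quad(a\in A_i^u),\qquad
p_{i,a}=0\quad(a\notin A_i^u).
\end{equation}
In particular $u\neq 0$ if $p\notin\mu(T)$. Choose $v_i\in A_i^u$ and put
$f_i=\ell_i/y_{i,v_i}$. This function is holomorphic near $p$, and
\begin{equation}\label{eq:f}
f_i(\mu(x))=x^{-v_i}Q_i(x),\qquad
f_i(x\cdot p)=(x\xi)^{-v_i}Q_i^u(x\xi).
\end{equation}
Finally set $J=\{i\mid f_i(p)=0\}=\{i\mid Q_i^u(\xi)=0\}$ and
$f=(f_i)_{i\in J}$. The next lemma says that near $p$ the value of $f$
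can be prescribed by a small translation. It is all that we need from
non-degeneracy at infinity.

\begin{lemma}\label{lem:tau}
If $(u,\xi)$ is regular, there is a holomorphic map $\tau(y,w)$ from a
neighborhood of $(p,0)\in\PP\times\CC^J$ to a small ball around $1\in T$
such that
\begin{equation}\label{eq:tau}
f(\tau(y,w)\cdot y)=w,\qquad \tau(y,f(y))=1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:f} and regularity, $x\mapsto f(x\cdot p)$ is a submersion
at $x=1$. Choose a germ of complex submanifold $E\subset T$ at $1$ on
which it is a local isomorphism. By the implicit function theorem, the
equation $f(\tau\cdot y)=w$ has a unique solution $\tau\in E$ near $1$,
and it is holomorphic in $(y,w)$. Uniqueness gives the second identity.
\end{proof}

\section{A vanishing theorem for nonresonant parameters}\label{sec:3}

We return to $P_1,\ldots,P_k$ and the local system \eqref{eq:L}, and use
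the notation of Section \ref{sec:2} with $(T_0,P_i)$ in place of
$(T,Q_i)$. Assume that $\Delta=\Delta_1+\cdots+\Delta_k$ has dimension
$d$. Let $e_1,\ldots,e_k$ be the standard basis of $\ZZ^k$, and let
$K\subset\RR^n$ be the cone generated by the vectors $(a,e_i)$ with
$1\leq i\leq k$ and $a\in A_i$.

\begin{definition}[\cite{GKZ}]
The vector $(c,\tl{c})$ is nonresonant if it lies in
$\ZZ^n+\Lin(\Gamma)$ for no facet $\Gamma$ of $K$. Here $\Lin(\Gamma)$
denotes the complex linear span of $\Gamma$.
\end{definition}

Let $\nu\in\ZZ^d$ be the primitive inner normal of a facet of $\Delta$,
and let $m_i$ be the minimum of $\langle\nu,\cdot\rangle$ on $\Delta_i$.
The primitive linear form $(\nu,-m_1,\ldots,-m_k)$ is non-negative on
$K$. The generators on which it vanishes are the $(a,e_i)$ with
$a\in A_i^{\nu}$, and they span a space of dimension $(d-1)+k=n-1$. So
the form cuts out a facet $\Gamma$ of $K$, and $\ZZ^n+\Lin(\Gamma)$ is
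the set on which it takes integer values. Hence nonresonance implies
\begin{equation}\label{eq:nr}
m(\nu):=\langle\nu,c\rangle-\sum_{i=1}^k m_i\tl{c}_i\notin\ZZ.
\end{equation}
Write $\iota:W\hookrightarrow T_0$ for the inclusion and
$\M=R\iota_*\LL$.

\begin{theorem}\label{thm:NR}
Suppose that $\dim\Delta=d$, that $(P_1,\ldots,P_k)$ is weakly
non-degenerate and that $(c,\tl{c})$ is nonresonant. Then
\begin{equation}\label{eq:clean}
H^j_c(T_0;\M)\simeq H^j(T_0;\M)\simeq H^j(W;\LL)
\end{equation}
for all $j$, and these groups vanish for $j\neq d$.
\end{theorem}

\begin{proof}
We first show that $(R\mu_*\M)_p\simeq 0$ for
$p\in X\setminus\mu(T_0)$. The cohomology of this stalk is the direct
limit of $H^j(W\cap\mu^{-1}(N);\LL)$ over the open neighborhoods $N$ of
$p$ in $\PP$. Take $u,\xi,v_i,f$ as in Section \ref{sec:2}. Since
$u\neq 0$, Lemma \ref{lem:tau} applies, and the face of $\Delta$
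supported by $u$ lies in a facet. Let $\nu$ be the primitive inner
normal of that facet. Then $A_i^u\subset A_i^{\nu}$ for all $i$. So
$\langle\nu,v_i\rangle=m_i$, and by \eqref{eq:p} the loop
$\rho_s=\exp(2\pi\sqrt{-1}\,s\nu)\in T_0$ $(0\leq s\leq 1)$ fixes $p$.
For $y=\mu(x)$ near $p$ put
\begin{equation}
h_s(x)=\tau\bigl(\rho_s\cdot y,\,f(y)\bigr)\,\rho_s\,x.
\end{equation}
The same translations define a homotopy of a neighborhood of $p$ in
$\PP$ which fixes $p$. Hence for every $N$ there is a smaller
neighborhood $N'$ such that $h_s(\mu^{-1}(N'))\subset\mu^{-1}(N)$ for
all $s$. By \eqref{eq:tau}, $h_0(x)=h_1(x)=x$, and the functions
$f_i\circ\mu$ $(i\in J)$ are constant along the loop
$s\mapsto h_s(x)$. Take $N$ so small that the remaining $f_i$ have
holomorphic logarithms on it. Then $h_s$ preserves $W$. Along the loop
of a point $x\in W$, each $f_i\circ\mu$ has winding number $0$ and each
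$x_j$ has winding number $\nu_j$. Since
$P_i=x^{v_i}(f_i\circ\mu)$, the monodromy of $\LL$ along this loop is
$\exp(2\pi\sqrt{-1}\,m(\nu))$, which is not $1$ by \eqref{eq:nr}. By
Lemma \ref{lem:loop} the restriction from $W\cap\mu^{-1}(N)$ to
$W\cap\mu^{-1}(N')$ is zero on cohomology. So the stalk vanishes.

Thus $R\mu_*\M$ has zero stalks outside the locally closed orbit
$\mu(T_0)$. As $\dim\Delta=d$, the map $T_0\to\mu(T_0)$ is a finite
covering. Since $\PP$ is compact, we get
\[
H^j(T_0;\M)\simeq H^j(\PP;R\mu_*\M)\simeq
H^j_c(\mu(T_0);R\mu_*\M)\simeq H^j_c(T_0;\M),
\]
which proves \eqref{eq:clean}. These groups vanish for $j<d$ by Lemma
\ref{lem:Artin} applied to $\iota$, and for $j>d$ by Theorem
\ref{thm:Artin} applied to $W$.
\end{proof}

\section{Some results on complete intersections}\label{sec:4}

This section and the next are independent of Section \ref{sec:3}. Let
$Q_1,\ldots,Q_k$ be as in Section \ref{sec:2}. For
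$I\subset\{1,\ldots,k\}$ put $\Delta_I=\sum_{i\in I}\Delta_i$.

\begin{theorem}\label{thm:Lef}
Let $Z=\{Q_1=\cdots=Q_k=0\}\subset T$ be a non-degenerate complete
intersection, and let $\delta$ be an integer such that
\begin{equation}\label{eq:delta}
\dim\Delta_I\geq\delta+\sharp I\qquad
\text{for all non-empty } I\subset\{1,\ldots,k\}.
\end{equation}
Then for any local system $\LL$ on $T$ the restriction
$H^j(T;\LL)\to H^j(Z;\LL)$ is bijective for $j<\delta$ and injective for
$j=\delta$.
\end{theorem}

\begin{proof}
Put $\F=R\mu_*\LL$, $Y=\{\ell_1=\cdots=\ell_k=0\}\subset\PP$ and
$U=\PP\setminus Y$. Then $Z=\mu^{-1}(Y)$, and we have the exact sequence
\[
H^j_c(U;\F)\longrightarrow H^j(T;\LL)\longrightarrow H^j(Y;\F|_Y)
\longrightarrow H^{j+1}_c(U;\F).
\]
It suffices to prove the following two claims.

\medskip\noindent
(a) \emph{The natural morphism $\F|_Y\to R(\mu|_Z)_*(\LL|_Z)$ is an
isomorphism. Hence $H^j(Y;\F|_Y)\simeq H^j(Z;\LL)$.}

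\smallskip
On the stalk at $p\in Y$, the claim is that
\begin{equation}\label{eq:rel}
\varinjlim_{N\ni p}H^j\bigl(\mu^{-1}(N),\,Z\cap\mu^{-1}(N);\LL\bigr)
\simeq 0\qquad(j\in\ZZ),
\end{equation}
where $N$ runs over the open neighborhoods of $p$ in $\PP$. This is
clear if $p\notin X$. If $p\in X$, then $J=\{1,\ldots,k\}$, so $(u,\xi)$
is regular and Lemma \ref{lem:tau} applies. For $y=\mu(x)$ near $p$ put
\begin{equation}
h_s(x)=\tau\bigl(y,\,(1-s)f(y)\bigr)\,x\qquad(0\leq s\leq 1).
\end{equation}
By \eqref{eq:tau}, $h_0(x)=x$, $h_1(x)\in Z$, and $h_s$ fixes the points
of $Z$. The same translations define a homotopy of a neighborhood of $p$
in $\PP$ which fixes $p$. Hence for every $N$ there is a smaller
neighborhood $N'$ such that $h_s(\mu^{-1}(N'))\subset\mu^{-1}(N)$ for
all $s$. The inclusion of the pair for $N'$ into the pair for $N$ is
thus homotopic, as a map of pairs, to a map into $Z\cap\mu^{-1}(N)$. So
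it induces zero on relative cohomology, and \eqref{eq:rel} follows.

\medskip\noindent
(b) \emph{We have $H^j_c(U;\F)\simeq 0$ for $j\leq\delta$.}

\smallskip
The open sets $U_i=\{\ell_i\neq 0\}\subset\PP$ cover $U$. For
$I\neq\emptyset$, the intersection $U_I=\bigcap_{i\in I}U_i$ has a
proper projection $\pi_I$ onto the affine space
$V_I=\prod_{i\in I}(\PP_i\setminus\{\ell_i=0\})$. The non-empty fibers
of $g=\pi_I\circ\mu:\mu^{-1}(U_I)\to V_I$ are cosets of the subgroup
\[
\{x\in T\mid x^a=x^{a'}\ \text{for all}\ i\in I\ \text{and}\
a,a'\in A_i\},
\]
whose dimension is $n-\dim\Delta_I$. By Lemma \ref{lem:Artin},
\[
H^b_c(U_I;\F)\simeq H^b_c(V_I;Rg_*\LL)\simeq 0
\qquad(b<\dim\Delta_I).
\]
Now consider the Mayer-Vietoris spectral sequence
\[
E_1^{-a,b}=\bigoplus_{\sharp I=a+1}H^b_c(U_I;\F)
\ \Longrightarrow\ H_c^{b-a}(U;\F)\qquad(a\geq 0).
\]
By \eqref{eq:delta}, a non-zero term has $b\geq\delta+a+1$, that is,
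$b-a>\delta$. This proves (b) and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every $\Delta_I$ has dimension $n$, so \eqref{eq:delta} holds with
$\delta=n-k$. Theorem \ref{thm:Lef} and \eqref{eq:torus} give
$H^j(Z;\LL)\simeq 0$ for $j<n-k$. The same holds for $j>n-k$ by Theorem
\ref{thm:Artin}, since $Z$ is empty or affine of dimension $n-k$. The
Euler characteristic of a rank one local system on $Z$ is $\chi(Z)$.
Therefore $\dim H^{n-k}(Z;\LL)=(-1)^{n-k}\chi(Z)$, and Theorem
\ref{thm:BKK} yields \eqref{eq:mv}.
\end{proof}

\section{A vanishing theorem for non-integral parameters}\label{sec:5}

Let $P_1,\ldots,P_k$, $W$ and $\LL$ be as in \eqref{eq:L}, and let
$\delta$ be the smallest of the dimensions of the Newton polytopes of
the $P_i$. The case $\delta=d$ of the next result is
\cite[Theorem 5.1]{ET}. The exponents there differ from ours by signs
and integer shifts, which do not affect the hypothesis.

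\begin{theorem}\label{thm:NI}
Suppose that $(P_1,\ldots,P_k)$ is strongly non-degenerate and that
$(c,\tl{c})\notin\ZZ^n$. Then $H^j(W;\LL)\simeq 0$ unless
$\delta\leq j\leq d$. In particular, if all the Newton polytopes have
dimension $d$, then
\begin{equation}
H^j(W;\LL)\simeq 0\qquad(j\neq d).
\end{equation}
\end{theorem}

\begin{proof}
On $T=T_0\times(\CC^*)^k_t$ put $Q_i=t_i-P_i(x)$. The map
$x\mapsto(x,P_1(x),\ldots,P_k(x))$ identifies $W$ with
$Z=\{Q_1=\cdots=Q_k=0\}$. It identifies $\LL$ with the restriction of
\[
\tl{\LL}=\CC_T\,t_1^{-\tl{c}_1}\cdots t_k^{-\tl{c}_k}
x_1^{c_1-1}\cdots x_d^{c_d-1},
\]
which is non-trivial because $(c,\tl{c})\notin\ZZ^n$. Let us check the
hypotheses of Theorem \ref{thm:Lef}.

For $\tl{u}=(u,u')\in\RR^d\times\RR^k$, each $Q_i^{\tl{u}}$ is one of
$t_i$, $t_i-P_i^u$ and $-P_i^u$. If these $k$ polynomials have a common
zero in $T$, the first form does not occur. In a linear relation among
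their differentials at that zero, those of the second form have
coefficient $0$, because $dt_i$ appears only in $dQ_i^{\tl{u}}$. Those
of the third form are independent by strong non-degeneracy. So $Z$ is a
non-degenerate complete intersection.

For $I\neq\emptyset$, the linear space parallel to the sum of the Newton
polytopes of the $Q_i$ $(i\in I)$ projects onto $\RR^I\subset\RR^k$. The
kernel of this projection contains the directions of the Newton polytope
of $P_i$ for any $i\in I$. Hence the sum has dimension at least
$\delta+\sharp I$, which is \eqref{eq:delta}.

Theorem \ref{thm:Lef} and \eqref{eq:torus} now give
$H^j(W;\LL)\simeq H^j(T;\tl{\LL})\simeq 0$ for $j<\delta$. The vanishing
for $j>d$ is Theorem \ref{thm:Artin}.
\end{proof}

\begin{remark}
The bound $\delta$ can be attained when $\delta<d$. For $d=2$, $k=1$ and
$P_1=1-x_1$ we have $\delta=1$ and
$W=(\CC\setminus\{0,1\})\times\CC^*$. If $c_1\notin\ZZ$ and
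$c_2\in\ZZ$, the K\"unneth formula gives $\dim H^1(W;\LL)=1$.
\end{remark}

\end{document}
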